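\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sect}[1]{\bigskip\bigskip{\bf #1}\par\nobreak\medskip}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\QED}{\hfill$\square$\par\medskip}
\newcommand{\rf}[1]{\par\smallskip\noindent[#1]\quad}

\title[The maximal genus of curves on hypersurfaces of $\PP^4$]
{The maximal genus of curves on the three dimensional quadric and on smooth hypersurfaces of $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $d$ and $k$ we find the maximal genus of an integral curve of degree $d$ lying on an integral surface of degree $2k$ in the smooth three dimensional quadric, and we describe the curves which attain it. This proves a conjecture of de Cataldo. The result follows from a genus bound valid on every smooth hypersurface of $\PP^4$, whose extremal curves are obtained from plane curves by two links. The main tool is an isoperimetric inequality in the residue field of a closed point of the plane.
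\end{abstract}

\maketitle

\sect{INTRODUCTION.}

Let $X\subset\PP^4$ be a smooth hypersurface of degree $e\ge2$. This paper deals with two problems. {\it How large can the genus of a curve of degree $d$ be, if the curve lies on an integral surface of degree $ek$ in $X$? Which curves have the largest genus?}

For curves in $\PP^3$ both problems were solved by Harris [JH]. Gruson and Peskine [G-P] solved the companion problem of Halphen, on curves lying on no surface of degree less than $s$, for $d>s(s-1)$. On the quadric $Q_3$, Arrondo and Sols ([A-S], \S6) found a bound $\pi(d,k)$ for $g-1$ when $d>2k(k-1)$. De Cataldo [dC] gave a bound for every $d$. He showed that $\pi(d,k)$ is attained only for a few residues of $d$ modulo $2k$, and lowered it by one for the others. He conjectured ([dC], \S4, Question A) that the curves of maximal genus are linked to arithmetically Cohen--Macaulay curves on a quadric surface.

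For arbitrary $e$, the bounds of Tramel [Tr] and of Di Gennaro, Rapagnetta and Sabatino ([D-R-S], \S2) have the correct terms in $d^2$ and $d$, but their constant terms are not sharp. The paper [C-C-D] treats curves of very large degree in $\PP^4$ under flag conditions, where the hypersurface may be singular. Wall-crossing gives another proof of the theorem of [G-P] (see [M-S]), and extends the bound of [JH] for large degrees to arbitrary curves on an integral surface of $\PP^3$ ([Li], Lemma 4.1). The latter is the case $k=1$ of our inequality (1.4.1).

Here we prove de Cataldo's conjecture for all $d$ and $k$, for the arithmetic as well as the geometric genus. If $d>2k(k-1)$ and $d\equiv-\epsilon \pmod{2k}$, $0\le\epsilon<2k$, the sharp bound on $Q_3$ is
$$g-1\le\frac{d^2}{4k}+\frac{(k-3)d}{2}-\frac{(k-1)\epsilon(2k-\epsilon)}{4k}-\frac r4,$$
where $r\in\{0,1\}$ is the parity of $d$. It is smaller than $\pi(d,k)$ by up to $\lfloor (k-1)^2/4\rfloor$. We also solve Halphen's problem on $Q_3$ for $d>2s(s-1)$. Both results come from a theorem which holds on every $X$. It bounds the genus of any curve, possibly reducible or nonreduced and of any degree, on an integral surface of $X$, and it classifies the cases of equality. For $e\ge3$ and small $d$ the extremal curves need not be integral, and we do not always find the maximum among integral curves in that range.

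As in [JH] and [dC], we estimate the Hilbert function of a hyperplane section. We do so over the function field of the space of hyperplanes. There the section of $X$ has Picard group $\mathbb Z$; in particular the two rulings of a quadric surface are not defined. A stretch of slowest growth in the Hilbert function produces a line bundle on a plane section of $X$. This bundle extends to the hyperplane section, so its degree is divisible by $e$. This congruence is the constraint missing from the earlier bounds on $Q_3$.

The paper has four sections. \S1 contains the statements, Theorems 1.3 and 1.4, and two lemmas. The upper bounds are proved in \S2. In \S3 the extremal curves are classified and constructed. \S4 records what remains open for $e\ge3$.

\sect{1. PRELIMINARIES.}

We work over $\mathbb C$. The hypersurface $X\subset\PP^4$ is smooth of degree $e\ge2$, so that $\operatorname{Pic}X=\mathbb Z\cdot\cO_X(1)$. A {\it surface of type $k$} is a member of $|\cO_X(k)|$; it has degree $ek$. A {\it curve} is a locally Cohen--Macaulay projective scheme of pure dimension one. Its arithmetic genus is $p_a=1-\chi(\cO)$, and $g$ is the geometric genus of an integral curve. We write $h_Z$ for the Hilbert function of $Z$, $\Delta$ for the first difference, and a.C.M.\ for arithmetically Cohen--Macaulay. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed condition holds and $0$ otherwise.

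\st{(1.1) Definition.} For positive integers $d,k$ put
$$n=\Big\lceil\frac d{ek}\Big\rceil,\qquad \epsilon=ekn-d,\qquad \alpha=\Big\lceil\frac\epsilon e\Big\rceil,\qquad r=e\alpha-\epsilon .$$
Thus $0\le\epsilon<ek$, and $r$ is the remainder of $d$ modulo $e$. Put
$$\Pi_e(d,k)=\frac{d^2}{2ek}+\frac{(k+e-5)d}{2}-\frac{(k-1)\epsilon(ek-\epsilon)}{2ek}-\frac{(e-1)r(e-r)}{2e}.$$

\st{(1.2) Definition.} A curve $C$ of degree $d$ belongs to $\fS(d,k)$ if it lies on an integral surface $S$ of type $k$ and the following hold.

(a) In the intersection of $S$ with a hypersurface of degree $n$, the curve $C$ is residual to a curve $D$ of degree $\epsilon$ (empty if $\epsilon=0$).

(b) If $\epsilon>0$, then $D$ lies on a hyperplane section $\Sigma$ of $X$. In the intersection of $\Sigma$ with a hypersurface of degree $\alpha$, it is residual to a plane curve of degree $r$ (empty if $r=0$).

\medskip
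The first result is the complete answer on the quadric.

\st{(1.3) Theorem.} {\it Let $X=Q_3$.

{\rm(1.3.1)} Let $d,k\ge1$ and $s=\min\{k,\lceil d/2k\rceil\}$. Every integral curve $C$ of degree $d$ on an integral surface of type $k$ satisfies
$$g-1\le p_a(C)-1\le\Pi_2(d,s).$$
The second inequality is an equality if and only if $C\in\fS(d,s)$. For every $d$ and $k$, some smooth irreducible curve on an integral surface of type $k$ attains the bound. So the curves of maximal geometric genus are exactly the smooth curves in $\fS(d,s)$.

{\rm(1.3.2)} Let $s\ge1$ and $d>2s(s-1)$. The same bound holds for integral curves of degree $d$ lying on no surface of type less than $s$. It is attained by smooth curves, and the cases of equality are the same.}

\medskip
It is a consequence of the following.

\st{(1.4) Theorem.} {\it Let $X\subset\PP^4$ be a smooth hypersurface of degree $e\ge2$.

{\rm(1.4.1)} Every curve $C$ of degree $d$ on an integral surface of type $k$ satisfies
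$$p_a(C)-1\le\Pi_e(d,k),$$
with equality if and only if $C\in\fS(d,k)$.

{\rm(1.4.2)} Let $C\subset X$ be an integral curve of degree $d$ and let $s\ge1$. Suppose that one of the following holds:

\quad{\rm(i)} $C$ lies on an integral surface of type $k$, and $s=\min\{k,\lceil d/ek\rceil\}$;

\quad{\rm(ii)} $C$ lies on no surface of type less than $s$, and $d>es(s-1)$.

\noindent If $e\ge4$, suppose also that $d>e(s+e-3)^2$. Then $p_a(C)-1\le\Pi_e(d,s)$, with equality if and only if $C\in\fS(d,s)$.

{\rm(1.4.3)} The class $\fS(d,k)$ is nonempty if and only if $r=0$ or $X$ contains a plane curve of degree $r$. It contains a smooth irreducible curve if $d\ge ek(k+e-3)$ and either $r=0$ or some reduced plane section of $X$ contains a curve of degree $r$.}

\st{(1.5) Remark.} For $e=2$, condition (b) says that $D$ is an a.C.M.\ curve on a quadric surface. So the smooth members of $\fS(d,s)$ form the class of [dC], Definition 1.3, and $\Pi_2$ is the conjectured bound (3.5.1) of that paper. With $\epsilon_0=\min\{\epsilon,2k-\epsilon\}$ one computes
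$$\pi(d,k)-\Pi_2(d,k)=\lfloor(\epsilon_0-1)^2/4\rfloor .$$
Two details in the arXiv version of [dC] need adjusting. The correction term $\Xi$ must be $0$ for $\epsilon=2k-2$. For $d\le2k(k-1)$ the link has type $(s,\lceil d/2s\rceil)$, which need not be $(s,k)$.

\st{(1.6) The generic hyperplane.} Let $K=\mathbb C(u_1,\dots,u_4)$ and $h=x_0+\sum u_ix_i$. Let $H\subset\PP^4_K$ be the hyperplane $h=0$, and let $T=X_K\cap H$, a smooth surface over $K$. Curves and points on $T$ are always defined over $K$, and ``integral'' does not mean geometrically integral.

Let $Z\subset X$ be integral of positive dimension. The subscheme $\{h=0\}$ of $Z\times\mathbb A^4$ is a Zariski locally trivial $\mathbb A^3$-bundle over $Z\setminus\{(1:0:0:0:0)\}$. Its generic fibre over $\mathbb A^4$ is $Z_K\cap H$. Hence {\it $Z_K\cap H$ is integral}. For $Z=X$ the same description gives
$$\operatorname{Pic}T=\mathbb Z\cdot\cO_T(1).$$
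So every curve on $T$ lies in some $|\cO_T(\theta)|$; we call $\theta$ its type.

\medskip
The next lemma is the main tool. It is akin to the linear analogues of addition theorems, such as the one in [B-S-Z], where reduction to sets of exponents is a standard device. The count in Step 1 is a planar case of the isoperimetric inequality for grids (cf.\ [B-L]).

Let $F$ be a field of characteristic zero. Let $P\in\mathbb A^2_F\subset\PP^2_F$ be a closed point, with residue field $L=F[\xi,\eta]$, where $\xi,\eta$ are the values of the coordinates $x,y$. Linear forms act on $L$ through $W=\langle1,\xi,\eta\rangle$. Suppose that $V\subset U\subset L$ are $F$-subspaces with $WV\subset U$. Multiplication and the inclusion $\Omega^1_{\PP^2}(1)\subset H^0(\cO(1))\otimes\cO$ define a sheaf
$$\cN=\cN(V,U)=\operatorname{coker}\big(V\otimes\Omega^1_{\PP^2}(1)\to U\otimes\cO_{\PP^2}\big).$$

\st{(1.7) Lemma.} {\it Put $c=\dim U/V$, and assume that $\dim V>\binom c2$ and $\dim L/U>\binom c2$. Then:

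{\rm(a)} $P$ lies on a curve of degree at most $c$.

{\rm(b)} If $P$ lies on no curve of degree less than $c$, then $\cN$ is a torsion-free sheaf of rank one on an integral curve of degree $c$ through $P$, and $\chi(\cN)=\dim U$.}

\pf Put $R=F[x,y]$. On $\mathbb A^2$ the sheaf $\cN$ is given by the module
$$N=(R\otimes U)\big/\big((x-\xi)(R\otimes V)+(y-\eta)(R\otimes V)\big),$$
the products being taken in $L[x,y]$. Substituting $(\xi,\eta)$ for $(x,y)$ gives an $R$-linear map $\operatorname{ev}:N\to L$, which restricts to the inclusion on $U$.

\smallskip
{\it Step 1. Some torsion element $u\in N$ has $\operatorname{ev}(u)\ne0$.}

Otherwise $U$ embeds in $N$ modulo torsion, hence in a free $R$-module. There $U$ contains $V$, $xV$ and $yV$. Fix a monomial order, and let $A$ be the set of leading monomials of the nonzero elements of $V$. Then $|A|=\dim V$, and $\partial A=(xA\cup yA)\setminus A$ has at most $c$ elements.

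Let $t_1<\dots<t_\mu$ be the degrees which occur in $A$. Let $n_j$ be the number of elements of $A$ of degree $t_j$, and put $n_{\mu+1}=0$. Multiplying these $n_j$ monomials by $x$ and by $y$ gives at least $n_j+1$ monomials. So $\partial A$ has at least $n_j+1-n_{j+1}$ elements of degree $t_j+1$. Summing over $j\ge i$ gives $1\le n_i\le c-(\mu-i+1)$. Hence $|A|\le\binom c2$, a contradiction.

\smallskip
{\it Step 2. If $u\in N$ and $\operatorname{ev}(u)\ne0$, the support of $u$ contains a curve through $P$.}

Let $V'=U^\perp$ and $U'=V^\perp$ for the trace form of $L/F$. Then $WV'\subset U'$, $\dim U'/V'=c$ and $\dim V'>\binom c2$. Apply Step 1 to this pair. Its module $N'$ has an element $u'$ with $\operatorname{ev}(u')\ne0$ which is killed by some nonzero $q\in R$.

Suppose the assertion fails for $u$. By prime avoidance, $u$ is killed by some $p\in R$ which has no factor through $P$ in common with $q$. Both $p$ and $q$ vanish at $P$, as one sees by applying $\operatorname{ev}$. Lift $u$ and $u'$ to $L[x,y]$ and write
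$$pu=(x-\xi)a_1+(y-\eta)a_2,\qquad qu'=(x-\xi)b_1+(y-\eta)b_2,$$
with $a_i\in R\otimes V$ and $b_i\in R\otimes V'$. Put $J=a_1b_2-a_2b_1$.

The embeddings of $L$ in $\overline F$ give distinct points $P_1,P_2,\dots$ and conjugates $J_1,J_2,\dots$ of $J$. Since $V\perp V'$, we have $\sum J_i=0$. By Cramer's rule, $J_i$ multiplies the ideal of $P_i$ into $(p,q)$. So in the local ring $\cO$ of $\mathbb A^2_{\overline F}$ at $P_1$ we have $J_i\in(p,q)$ for $i\ne1$. Therefore $J_1\in(p,q)$ as well.

On the other hand, the conjugates $u_1,u_1'$ of $u,u'$ are units of $\cO$. Thus $pu_1,qu_1'$ is a regular sequence generating $(p,q)$, and $J_1$ is the determinant of a matrix expressing it in terms of a regular system of parameters. Such a determinant generates the socle of the Artinian ring $\cO/(p,q)$ (see [B-H], \S2.3), and so is nonzero in it. This is a contradiction.

\smallskip
{\it Step 3. Restriction to a line.}

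By Steps 1 and 2, the support of the torsion subsheaf of $\cN$ contains an integral curve $E$ through $P$. Let $\ell=\{\lambda=0\}$ be a general line; it contains neither $P$ nor any associated point of $\cN$. We have $\Omega^1(1)|_\ell=\cO_\ell\oplus\cO_\ell(-1)$, the first summand being generated by $\lambda$. Hence
$$\cN|_\ell=\operatorname{coker}\big(V\otimes\cO_\ell(-1)\to(U/\lambda V)\otimes\cO_\ell\big).$$
The image of this map has no $H^1$. So $U/\lambda V$, which has dimension $c$, maps onto $H^0(\cN|_\ell)$. Let $E_i$ be the curves in the support of the torsion of $\cN$, and $m_i$ its generic lengths along them. Since $\cN|_\ell$ is globally generated,
$$\operatorname{rank}\cN+\sum m_i\deg E_i\le h^0(\cN|_\ell)\le c .$$
This proves (a).

Under the hypothesis of (b), $\deg E=c$. So $\cN$ has rank zero, $E$ is the only curve in its support, the generic length along $E$ is one, and $U/\lambda V\cong H^0(\cN|_\ell)$. Let $\mathcal K$ and $\mathcal J$ be the kernel and the image of $V\otimes\Omega^1(1)\to U\otimes\cO$. The two resulting short exact sequences remain exact on $\ell$. Now $H^0(\mathcal J|_\ell)=\lambda V$ is the image of $H^0(V\otimes\Omega^1(1)|_\ell)$, and $H^1(\Omega^1(1)|_\ell)=0$. So $H^1(\mathcal K|_\ell)=0$, and then $H^1(\mathcal K(j)|_\ell)=0$ for all $j\ge0$. It follows that $H^2(\mathcal K)$ injects into $H^2(\mathcal K(j))$ for all $j\ge0$, and therefore vanishes.

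As $H^1(\Omega^1(1))=H^2(\Omega^1(1))=0$, we get $H^1(\mathcal J)=H^2(\mathcal J)=0$. Thus $H^1(\cN)=0$ and $U\to H^0(\cN)$ is surjective. The map $\operatorname{ev}$ shows that it is also injective. By Step 2 no nonzero element of $U$ has finite support. Hence $\cN$ is pure, and (b) follows. \QED

The second lemma is needed only for (1.3.2) and case (ii) of (1.4.2). It is a weak form of Laudal's lemma [La], and we prove it by the known differential method (cf.\ [G-P2], [C-C]).

\st{(1.8) Lemma.} {\it Let $C\subset X$ be an integral curve of degree $d$. Suppose that $\Gamma=C_K\cap H$ lies on an integral curve $Y\subset T$ of type $\theta$, and that $d>e\theta(\theta+1)$. Then $C$ lies on a surface of type $\theta$.}

\pf Let $G$ be a form of degree $\theta$ over $K$ defining $Y$, and put $\partial_i=\partial/\partial u_i$. Work in an affine chart of $\PP^4$ meeting $C$. In the local ring of $C_K$ at $\Gamma$ we have $G=hf$ for some $f$, and so $\partial_iG=x_if+h\,\partial_if$. Hence the forms
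$$x_j\partial_iG-x_i\partial_jG\qquad(1\le i,j\le4)$$
of degree $\theta+1$ vanish on $\Gamma$. By B\'ezout's theorem they vanish on $Y$.

Let $\mathcal Y\subset X\times\mathbb A^4$ be the closure of $Y$. It is an integral variety of dimension $5$. At its generic point, $\Omega^1_{\mathcal Y/X}$ has generators $du_1,\dots,du_4$ and the two relations $\sum x_i\,du_i$ and $\sum\partial_iG\,du_i$. We have just shown that these are proportional. So the general fibres of $\mathcal Y$ over its image have dimension at least $3$, and the closure $S$ of the image has dimension at most $2$. Now $S_K\cap H$ is integral and contains $Y$, so it equals $Y$. Thus $S$ is a surface of type $\theta$. It contains the image of $\Gamma$, which is the generic point of $C$. \QED

\sect{2. PROVING THE UPPER BOUND.}

We first describe the Hilbert function of an extremal curve, and then compare every other Hilbert function with it.

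\st{(2.1) The model.} Put $B_k=\{0,\dots,e-1\}\times\{0,\dots,k-1\}$. Every integer $m\ge0$ can be written uniquely as $m=i+ej+ekt$ with $(i,j)\in B_k$ and $t\ge0$. Define
$$w_k(m)=i+j+t=m-(e-1)\Big\lfloor\frac me\Big\rfloor-(k-1)\Big\lfloor\frac m{ek}\Big\rfloor,$$
$$\gamma_l(d,k)=\#\{0\le m<d:\ w_k(m)=l\},\qquad \varphi_{d,k}(l)=\sum_{j\le l}\gamma_j(d,k),$$
$$A_l(k)=\#\{m\ge0:\ w_k(m)=l\}=\#\{(i,j)\in B_k:\ i+j\le l\}.$$
Then $A_l(k)=\Delta^2h_S(l)=\Delta h_Y(l)$ for any surface $S\subset X$ and any curve $Y\subset T$ of type $k$. If $\rho$ is the remainder of $d$ modulo $q$, then
$$\sum_{m=0}^{d-1}\Big\lfloor\frac mq\Big\rfloor=\frac{d^2}{2q}-\frac d2+\frac{\rho(q-\rho)}{2q}.$$
Taking $q=e$ and $q=ek$, we find
$$\sum_{m=0}^{d-1}\big(w_k(m)-1\big)=\Pi_e(d,k).$$
A curve $C$ of degree $d$ is called {\it $k$-extremal} if it is a.C.M.\ and $\Delta^2h_C(l)=\gamma_l(d,k)$ for all $l$.

\st{(2.2) Lemma.} {\it A $k$-extremal curve has $p_a-1=\Pi_e(d,k)$. Let $C\subset X$ be any curve of degree $d$ whose section $\Gamma=C_K\cap H$ satisfies $h_\Gamma\ge\varphi_{d,k}$. Then $p_a(C)-1\le\Pi_e(d,k)$. If equality holds, then $h_\Gamma=\varphi_{d,k}$ and $C$ is $k$-extremal.}

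\pf This is Castelnuovo's argument. One has $\Delta h_C\ge h_\Gamma$, with equality in all degrees if and only if $C$ is a.C.M. For $l\gg0$,
$$dl-(p_a(C)-1)=h_C(l)\ge\sum_{j\le l}\varphi_{d,k}(j)=\sum_{m=0}^{d-1}\big(l+1-w_k(m)\big)=dl-\Pi_e(d,k).$$
All the assertions follow. \QED

From now on, $\Gamma\subset T$ is a finite subscheme of length $d$ lying on an integral curve $Y$ of type $\theta$. Put
$$M_l=H^0(\cI_{\Gamma,Y}(l)),\qquad \sigma_l=\dim M_l-\dim M_{l-1}.$$
Since $Y$ is a complete intersection, $\Delta h_\Gamma(l)=A_l(\theta)-\sigma_l$.

\st{(2.3) Proposition.} {\it The sequence $\sigma_l$ is nondecreasing, from $0$ to $e\theta$. Put $c=\sigma_{l+1}-\sigma_l$, and suppose that $\sigma_l>\binom c2$ and $e\theta-\sigma_{l+1}>\binom c2$. Then $c\ge\min\{e,\theta\}$. If moreover $c=e<\theta$, then}
$$\sigma_l\equiv\binom e2\pmod e .$$

\pf Let $H'=\{h'=0\}$ be the generic plane of $H$, defined over a purely transcendental extension $F$ of $K$. As in (1.6), $P=Y_F\cap H'$ is integral. So it is a closed point, with residue field $L$ of degree $e\theta$ over $F$. It is disjoint from $\Gamma$, and it is a complete intersection of type $(e,\theta)$ in $H'$.

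Choose affine coordinates around $P$, and let $V_l\subset L$ be the image of $M_l\otimes F$. Then
$$V_l=(M_l\otimes F)/h'(M_{l-1}\otimes F),\qquad \dim V_l=\sigma_l,\qquad WV_l\subset V_{l+1}.$$
Also $V_l=0$ for $l<0$ and $V_l=L$ for $l\gg0$. This proves the first assertion, and (1.7)(a) gives $c\ge\min\{e,\theta\}$.

Let $c=e<\theta$. The only curve of degree at most $e$ through $P$ is the smooth curve $E=T_F\cap H'$. By (1.7)(b), $\cN=\cN(V_l,V_{l+1})$ is a line bundle on $E$ with $\chi(\cN)=\sigma_{l+1}$. Consider the following sheaf on $H$, {\it which is defined over $K$}:
$$\widetilde{\cN}=\operatorname{coker}\big(M_l\otimes\Omega^1_H(1)\to M_{l+1}\otimes\cO_H\big).$$
We have $\Omega^1_H(1)|_{H'}=\cO_{H'}\oplus\Omega^1_{H'}(1)$, the first summand being generated by $h'$. Cokernels commute with restriction, so $\widetilde{\cN}_F|_{H'}=\cN$.

Put $\mathcal G=\widetilde{\cN}|_T$. The generic plane contains no associated point of $\mathcal G_F$, and $\mathcal G_F|_E=\cN$ is invertible. So $\mathcal G_F$ is invertible near $E$, and $\cN=(\det\mathcal G)_F|_E$. By (1.6), $\det\mathcal G=\cO_T(m)$ for some $m$. Therefore
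$$\sigma_l+e=\chi(\cO_E(m))=em-\frac{e(e-3)}2\equiv\binom e2\pmod e.$$
\QED

Fix $s$ with $1\le s\le\theta$, and put
$$\sigma_l'=\sigma_l-e(\theta-s),\qquad \tau_l=A_l(s)-\gamma_l(d,s)=\#\{m\ge d:\ w_s(m)=l\}.$$
The next lemma says that these two sequences cross at most once.

\st{(2.4) Lemma.} {\it If $\sigma'_{l_0}>\tau_{l_0}$, then $\sigma'_l\ge\tau_l$ for all $l\ge l_0$.}

\pf Write $d=esa+eb+r$ with $0\le b<s$ and $0\le r<e$. Then
$$\tau_{a+t}=\#\{(i,j)\in B_s:\ i+j+[\,i+ej<eb+r\,]\le t\}.$$
For $0\le\beta<s$ put
$$\psi_\beta(t)=\#\{(i,j)\in B_s:\ i+j+[\,j<\beta\,]\le t\}.$$
This is nonincreasing in $\beta$, and $\psi_b(t)-1\le\tau_{a+t}\le\psi_b(t)$. We claim that
\begin{equation}
t\ge\beta\ \text{ and }\ \sigma'_{a+t}\ge\psi_\beta(t)\quad\Longrightarrow\quad\sigma'_{a+t+1}\ge\psi_\beta(t+1).\tag{2.4.1}
\end{equation}

The numbers $j+[j<\beta]$, $0\le j<s$, are $1,\dots,s-1$ together with $\beta$. Put $B'=\{0,\dots,e-1\}\times\{1,\dots,s-1\}$. For $t\ge\beta$ we get
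$$\psi_\beta(t)=\#\{(i,j)\in B':\ i+j\le t\}+\min\{e,\,t-\beta+1\}.$$
Let $c'\le\min\{e,s-1\}$ be the number of points of $B'$ on the diagonal $i+j=t+1$. Any two of them span a rectangle with one vertex below the diagonal and one above. So $B'$ has at least $\binom{c'}2$ points on each side. Hence
$$\psi_\beta(t)>\binom{c'}2,\qquad es-\psi_\beta(t+1)\ge\binom{c'}2,\qquad \psi_\beta(t+1)-\psi_\beta(t)\le c'+1.$$

Suppose that (2.4.1) fails, and put $l=a+t$. Then
$$\psi_\beta(t)\le\sigma_l'\le\sigma'_{l+1}<\psi_\beta(t+1).$$
So $c=\sigma_{l+1}-\sigma_l\le c'$. Moreover $\sigma_l\ge\sigma'_l>\binom c2$ and $e\theta-\sigma_{l+1}=es-\sigma'_{l+1}>\binom c2$. By (2.3), $c\ge\min\{e,\theta\}$. As $c\le c'\le\min\{e,s-1\}$, this forces $c=c'=e<\theta$.

It follows that $\sigma'_l=\psi_\beta(t)$ and $\psi_\beta(t+1)-\psi_\beta(t)=e+1$. The latter gives $1\le t-\beta+1\le e-1$. Since $c'=e$, the $i$-th column of $B'$ has exactly $t-i$ points below the diagonal. Thus
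$$\sigma_l\equiv\sigma'_l=et-\binom e2+(t-\beta+1)\not\equiv\binom e2\pmod e,$$
because $e$ divides $2\binom e2$. This contradicts (2.3) and proves (2.4.1).

Now put $t_0=l_0-a$. There are three possibilities.

If $t_0\ge b$, then $\sigma'_{l_0}\ge\psi_b(t_0)$. Take $\beta=b$.

If $0\le t_0<b$, then $\sigma'_{l_0}\ge\tau_{l_0}+1=\psi_{t_0}(t_0)$. Take $\beta=t_0$.

If $t_0<0$, then $\sigma'_l\ge1>0=\tau_l$ for $l_0\le l<a$, and $\sigma'_a\ge1=\psi_0(0)$. Take $\beta=0$.

\noindent In each case $\beta\le b$, and (2.4.1) gives $\sigma'_{a+t}\ge\psi_\beta(t)\ge\psi_b(t)\ge\tau_{a+t}$ for all $t\ge\max\{t_0,0\}$. \QED

Put $\varphi=\varphi_{d,s}$ and $\delta_l=\Delta h_\Gamma(l)-\Delta\varphi(l)$. Then $\sum_l\delta_l=0$, and
$$\delta_l=\tau_l-\sigma'_l-\kappa_l,\qquad\text{where }\ \kappa_l=\#\{(i,j)\in B_\theta\setminus B_s:\ i+j>l\}.$$
Let $l_0$ be the least integer with $\sigma'_{l_0}>\tau_{l_0}$, or $\infty$ if there is none. By (2.4), $\delta_l\le0$ for $l\ge l_0$. Consequently
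\begin{equation}
h_\Gamma(l)\ge\varphi(l)\ \text{ for }l\ge l_0,\qquad\qquad \delta_l\ge-\kappa_l\ \text{ for }l<l_0.\tag{2.5}
\end{equation}

\bigskip
{\bf The case $\theta=s$.}
\medskip

Here $\kappa_l=0$, so (2.5) gives the following estimate. Its model is Max Noether's theorem on plane curves, in the form given in [Ha].

\st{(2.6) Proposition.} {\it If $\Gamma$ lies on an integral curve of type $s$ on $T$, then $h_\Gamma\ge\varphi_{d,s}$.}

\medskip
Let $C$ lie on an integral surface $S$ of type $k$. Then $S_K\cap H$ is an integral curve of type $k$ containing $C_K\cap H$. By (2.6) and (2.2), the inequality in (1.4.1) holds, and equality implies that $C$ is $k$-extremal.

\bigskip
{\bf The case $\theta>s$.}

\st{(2.7) Proposition.} {\it Suppose that $\theta>s$ and that $\Gamma$ lies on no curve of type less than $\theta$. If $e\ge4$, suppose also that $d>e(s+e-3)^2$. Then $h_\Gamma\ge\varphi_{d,s}$, and the inequality is strict in degree $s$.}

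\pf Let $\nu$ be the least integer with $\sigma_\nu>0$. Then $\nu\ge\theta$ by hypothesis, and $d\le e\theta\nu$ by B\'ezout's theorem. We claim that
$$2\nu\ge\theta+s+e-2.$$
This is clear if $\theta\ge s+e-2$, which always holds for $e\le3$. Otherwise $\theta\le s+e-3$, so that $\nu\ge d/(e\theta)>s+e-3$, and the claim follows again.

For $0\le l<\nu$ we have $\delta_l\ge e(\theta-s)-\kappa_l\ge0$, and the last inequality is strict for $l=s$. So $h_\Gamma(l)\ge\varphi(l)$ for $l<\nu$, and $h_\Gamma(s)>\varphi(s)$. For $\nu\le l<l_0$, (2.5) gives
$$h_\Gamma(l)-\varphi(l)\ge\nu e(\theta-s)-\sum_{j\ge0}\kappa_j=e(\theta-s)\Big(\nu-\frac{\theta+s+e-2}2\Big)\ge0 .$$
Here we used that $\sum_{j\ge0}\kappa_j$ is the sum of the two coordinates over all points of $B_\theta\setminus B_s$. The degrees $l\ge l_0$ are covered by (2.5). \QED

\st{(2.8) The bound in (1.4.2).} Since $C$ is integral, $\Gamma=C_K\cap H$ is a closed point. Let $Y\subset T$ be a curve through $\Gamma$ of least type $\theta$. It is integral, because $\operatorname{Pic}T=\mathbb Z\cdot\cO_T(1)$.

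We check that $\theta\ge s$. In case (i), either $\theta\ge k$, or B\'ezout's theorem on $T$ gives $d\le e\theta k$. In both events $\theta\ge s$. In case (ii), $\theta<s$ would give $d>e\theta(\theta+1)$, and (1.8) would contradict the hypothesis.

By (2.6), (2.7) and (2.2), we conclude that $p_a(C)-1\le\Pi_e(d,s)$.

If equality holds, then $\theta=s$ and $C$ is $s$-extremal. Being a.C.M., $C$ lies on a surface of type $s$. It lies on no surface of smaller type, since $\theta=s$. As $C$ is integral and $\operatorname{Pic}X=\mathbb Z\cdot\cO_X(1)$, this surface is integral.

\sect{3. DISCUSSION: Which curves attain the bound? Do they exist?}

We use two standard facts about linkage ([P-S], [D-G-O]). Let the curves $C,D\subset\PP^4$ be linked by a complete intersection $Z$ of type $(e,k,n)$. Then $C$ is a.C.M.\ if and only if $D$ is, and in that case
$$\Delta^2h_C(l)+\Delta^2h_D(e+k+n-3-l)=\Delta^2h_Z(l).$$
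Now $\Delta^2h_Z(l)=\gamma_l(ekn,k)$, and
$$w_k(ekn-1-m)=e+k+n-3-w_k(m)\qquad(0\le m<ekn).$$
Hence {\it $C$ is $k$-extremal if and only if $D$ is}. We count the empty curve as $k$-extremal.

Further, $w_k(m)=w_1(m)$ for $m<ek$. So for curves of degree less than $ek$, being $k$-extremal is the same as being $1$-extremal. Finally, a curve of degree $r<e$ is $1$-extremal if and only if it is a plane curve.

\st{(3.1) Claim.} {\it A curve $C$ of degree $d$ on an integral surface $S$ of type $k$ is $k$-extremal if and only if it belongs to $\fS(d,k)$.}

\pf If $C\in\fS(d,k)$, apply the preceding remarks to the two links.

Conversely, let $C$ be $k$-extremal. We have $\gamma_l(d,k)\le A_l(k)$ for all $l$. The inequality is strict for $l=n$, because $ekn\ge d$ and $w_k(ekn)=n$. So $h_C(n)<h_S(n)$, and some hypersurface of degree $n$ contains $C$ but not $S$. Since $S$ is integral, this links $C$ to a $k$-extremal curve $D$ of degree $\epsilon<ek$.

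If $\epsilon>0$, then $h_D(1)=2+\gamma_1(\epsilon,k)\le4$, so $D$ lies on a hyperplane section $\Sigma$ of $X$. This is an integral surface of type $1$, and $D$ is $1$-extremal. The same argument links $D$ on $\Sigma$, by a hypersurface of degree $\alpha$, to a $1$-extremal curve of degree $r<e$. That curve is plane or empty. \QED

Together with \S2, this completes the proofs of (1.4.1) and (1.4.2).

\st{(3.2) Construction of the curves.} We prove (1.4.3). The condition for $\fS(d,k)$ to be nonempty is necessary by definition. If $\epsilon=0$, a general complete intersection of type $(k,n)$ on $X$ is smooth, irreducible and in $\fS(d,k)$. So let $\epsilon>0$, and note that $1\le\alpha\le k$.

Let $\Phi\subset X$ be a curve of degree $r$ in a plane $\Lambda=\{y=z=0\}$. If $r=0$, take $\Phi$ empty and $\Lambda$ general. As $X$ contains no plane, $X\cap\Lambda=\Phi+\Phi'$, where $\Phi'$ is defined in $\Lambda$ by a form $f'$ of degree $e-r$. The surface $\Sigma=X\cap\{z=0\}$ has isolated singularities, because the Gauss map of $X$ is finite. Hence it is normal. Choose a general form $G$ of degree $\alpha-1$, and put
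$$Z=\Sigma\cap\{Gy=0\},\qquad D=\Phi'+\operatorname{div}_\Sigma(G).$$
Then $D$ is residual to $\Phi$ in $Z$ and has degree $\epsilon$. Its ideal sheaf on $X$ is generated by $z$, $Gy$ and $Gf'$, and the last generator is redundant if $r=0$. So $\cI_{D,X}(m)$ is globally generated for $m\ge k+e-2$.

Let $S$ be a general surface of type $k$ containing $Z$; it differs from $\Sigma$. It is integral. For $k=1$ this is automatic. For $k\ge2$ it follows from Bertini's theorem, since the linear system has no fixed component and contains $\Sigma+|\cO_X(k-1)|$. The product of $z$ and a general form of degree $n-1$ links $D$ on $S$ to a member of $\fS(d,k)$.

Now assume that $X\cap\Lambda$ is reduced and that $d\ge ek(k+e-3)$. Then $Z$ is reduced. It has embedding dimension at most two everywhere: it is a plane curve where $G\ne0$, and $\Sigma$ is smooth where $G=0$. The sheaf $\cI_{Z,X}(k)$ is globally generated. So being singular at a given point of $Z$ imposes two conditions on $S$ if the point is smooth on $Z$, and one condition at each of the finitely many other points. With Bertini's theorem outside $Z$, this shows that $S$ is smooth.

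Since $\epsilon>0$, we have $n\ge k+e-2$. Hence $|\cO_S(n)(-D)|$ has no base points. Its general member is smooth and lies in $\fS(d,k)$. It is a.C.M.\ by (3.1), and therefore connected. Theorem 1.4 is proved. \QED

\st{(3.3) Proof of Theorem 1.3.} The bounds and the cases of equality are (1.4.2) with $e=2$. In both parts of the theorem $d>2s(s-1)$. Some plane section of $Q_3$ is a pair of distinct lines. So (1.4.3) gives a smooth irreducible curve $C\in\fS(d,s)$, on an integral surface $S$ of type $s$. By B\'ezout's theorem $C$ lies on no surface of smaller type. This proves (1.3.2).

For (1.3.1) it remains to put $C$ on an integral surface of type $k$ when $s<k$. In that case $d\le2sk$, so the hypersurface which links $C$ on $S$ has degree $\lceil d/2s\rceil\le k$. Thus the surfaces of type $k$ through $C$ have no fixed component. They include $S+|\cO(k-s)|$, so they are not composed with a pencil. The general one is integral by Bertini's theorem. \QED

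\st{(3.4) Remark.} Every reduced plane curve of degree $e$ is a plane section of a smooth hypersurface of degree $e$ in $\PP^4$, by the count of conditions used in (3.2). So for all $e$, $k$ and $d$ the bound (1.4.1) is attained on some $X$.

This explains the earlier bound on the quadric. For $k\ge2$ one checks that $\pi(d,k)=\Pi_k(d,2)$. So $\pi(d,k)$ is attained on the intersection of a smooth hypersurface of degree $k$ with some quadric. By (1.4.1), that quadric is singular whenever $\pi(d,k)>\Pi_2(d,k)$. Our proof tells the two situations apart through the congruence in (2.3).

\sect{4. TWO OPEN QUESTIONS.}

On the quadric, Theorem 1.3 covers every pair $(d,k)$. For $e\ge3$, Theorem 1.4 leaves two points open.

\st{Question A.} {\it What is the maximal genus of an integral curve on an integral surface of type $k$, when $d$ is outside the ranges of {\rm(1.4.2)} and {\rm(1.4.3)}?}

\medskip
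The bound (1.4.1) is still valid there, but it need not be attained by an integral curve.

\st{Question B.} {\it What is the maximal genus on a given $X$ which contains no plane curve of degree $r>0$?}

\medskip
In this case Theorem 1.4 gives $p_a-1\le\Pi_e(d,k)-1$, and we do not know the true maximum.

\bigskip\bigskip
\centerline{\bf BIBLIOGRAPHY}
\medskip

\rf{A-S} Arrondo, E. -- Sols, I., On congruences of lines in the projective space, M\'em. Soc. Math. France 50 (1992).

\rf{B-H} Bruns, W. -- Herzog, J., Cohen--Macaulay Rings, Cambridge Univ. Press (1993).

\rf{B-L} Bollob\'as, B. -- Leader, I., Compressions and isoperimetric inequalities, J. Combin. Theory Ser. A 56 (1991), 47--62.

\rf{B-S-Z} Bachoc, C. -- Serra, O. -- Z\'emor, G., An analogue of Vosper's theorem for extension fields, Math. Proc. Cambridge Philos. Soc. 163 (2017), 423--452.

\rf{C-C} Chiantini, L. -- Ciliberto, C., A few remarks on the lifting problem, Ast\'erisque 218 (1993), 95--109.

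\rf{C-C-D} Chiantini, L. -- Ciliberto, C. -- Di Gennaro, V., The genus of curves in $\PP^4$ verifying certain flag conditions, Manuscripta Math. 88 (1995), 119--134.

\rf{dC} de Cataldo, M.A.A., The genus of curves on the three dimensional quadric, Nagoya Math. J. 147 (1997), 193--211; arXiv:alg-geom/9608019.

\rf{D-G-O} Davis, E.D. -- Geramita, A.V. -- Orecchia, F., Gorenstein algebras and the Cayley--Bacharach theorem, Proc. Amer. Math. Soc. 93 (1985), 593--597.

\rf{D-R-S} Di Gennaro, V. -- Rapagnetta, A. -- Sabatino, P., On the genus of a curve in a projective $3$-fold, arXiv:2601.17852 (2026).

\rf{G-P} Gruson, L. -- Peskine, C., Genre des courbes de l'espace projectif, Springer LNM 687 (1978), 31--59.

\rf{G-P2} Gruson, L. -- Peskine, C., Section plane d'une courbe gauche: postulation, Progr. Math. 24, Birkh\"auser (1982), 33--35.

\rf{Ha} Hartshorne, R., Generalized divisors on Gorenstein curves and a theorem of Noether, J. Math. Kyoto Univ. 26 (1986), 375--386.

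\rf{JH} Harris, J., The genus of space curves, Math. Ann. 249 (1980), 191--204.

\rf{La} Laudal, O.A., A generalized trisecant lemma, Springer LNM 687 (1978), 112--149.

\rf{Li} Liu, Z., Castelnuovo bound for curves in projective 3-folds, arXiv:2407.20161 (2024).

\rf{M-S} Macr\`\i, E. -- Schmidt, B., Derived categories and the genus of space curves, Algebr. Geom. 7 (2020), 153--191.

\rf{P-S} Peskine, C. -- Szpiro, L., Liaison des vari\'et\'es alg\'ebriques I, Invent. Math. 26 (1974), 271--302.

\rf{Tr} Tramel, R., The genus of projective curves on complete intersection surfaces, arXiv:1408.3543 (2014).

\end{document}
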